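# A short proof that isomonodromy can be tested one parameter at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorchinskiy and Ovchinnikov proved that, over a filtered-linearly closed field of parameters, a linear differential system is isomonodromic if it is isomonodromic in each parameter separately. Their proof uses differential categories and curved differential graded algebras. We prove the theorem in its full generality using only linear algebra, the Leibniz rule and the Jacobi identity. We regard a flat connection as a Lie algebra of first-order operators and repeatedly adjoin an element of its normalizer.

## 1. Introduction

### 1.1 The theorem

We use the setting of [GO] and [GGO]. All fields have characteristic zero.

A *differential field* $(F,D)$ consists of a field $F$, a finite-dimensional $F$-vector space $D$ with a Lie ring structure, and an $F$-linear bracket-preserving map $D\to\operatorname{Der}(F)$, not necessarily injective, such that

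$$[x,fy]=f[x,y]+x(f)\,y\qquad(x,y\in D,\ f\in F).\tag{1}$$

A *subalgebra* of $D$ is an $F$-subspace closed under the bracket. By (1), the span of a subset $X\subset D$ is a subalgebra as soon as it contains $[x,y]$ for all $x,y\in X$.

A *$D$-module* is an $F$-vector space $M$ with additive operators $\nabla_x$, depending $F$-linearly on $x\in D$, such that

$$\nabla_x(fm)=x(f)m+f\nabla_xm,\qquad[\nabla_x,\nabla_y]=\nabla_{[x,y]}.$$

Write $M^D$ for the common kernel of the $\nabla_x$. The field $F$ is *linearly $D$-closed* if every finite-dimensional $D$-module $M$ is spanned by $M^D$. A differential field $(k,D_k)$ is *filtered-linearly closed* if there are subalgebras

$$0=D_0\subset D_1\subset\dots\subset D_d=D_k,\qquad\dim_kD_i=i,$$

such that $k$ is linearly $D_i$-closed for every $i<d$.

A *parameterized differential field* over $(k,D_k)$ is a differential field $(K,D_K)$ with $K\supset k$, together with a $K$-linear surjection $\sigma\colon D_K\to K\otimes_kD_k$ that is compatible with the differential structures and whose kernel $\Delta=D_{K/k}$ satisfies $K^\Delta=k$. Say that $\xi\in D_K$ *lifts* $\partial\in D_k$ if $\sigma(\xi)=1\otimes\partial$. We use compatibility only in this form:

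$$\text{if }\xi,\xi'\text{ lift }\partial,\partial',\text{ then }\xi\text{ acts on }k\text{ as }\partial,\text{ and }[\xi,\xi']\text{ lifts }[\partial,\partial'].\tag{2}$$

(In [GGO], compatibility says that the dual of $\sigma$ commutes with the de Rham differential. Evaluating on lifts in degrees 0 and 1 gives (2).) The lifts of $0$ form $\Delta$, so $[\Delta,\xi]\subset\Delta$ for every lift $\xi$.

For a subalgebra $D\subset D_k$, put $\widetilde D=\sigma^{-1}(K\otimes_kD)$. This is the $K$-span of all lifts of elements of $D$, so it is a subalgebra by (2).

A $\Delta$-module $N$ over $K$ is *isomonodromic* if its structure extends to a $D_K$-module structure. For $\partial\in D_k$, it is *$\partial$-isomonodromic* if its structure extends to a $\widetilde{k\partial}$-module structure.

**Theorem 1** ([GO, Theorem 6.3]). *Let $(K,D_K)$ be a parameterized differential field over a filtered-linearly closed field $(k,D_k)$, and let $N$ be a finite-dimensional $\Delta$-module over $K$. Then $N$ is isomonodromic if and only if $D_k$ has a basis $\partial_1,\dots,\partial_d$, possibly non-commuting, such that $N$ is $\partial_j$-isomonodromic for every $j$.*

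This is the main result of [GO]. The hypothesis on $k$ cannot be dropped [GO, Example 6.7].

### 1.2 Previous proofs

As explained in [GO], the theorem has precursors in the work of Jimbo, Miwa and Ueno [JMU] and, for certain systems of rank two, of Dreyfus [D]. The two proofs I know are both in [GO].

* **The general proof** translates the problem into the differential categories of [GGO]. It uses the first and second Atiyah functors to construct a curved differential graded algebra, establishes the Bianchi identity, and removes the curvature by induction along the flag $(D_i)$. See [GO, Propositions 3.3 and 6.2, Lemmas 3.6 and 3.9].
* **The explicit proof** [GO, Theorem 6.4] covers only the case of commuting derivations with one principal derivation. It writes an inhomogeneous system for a correction matrix. Four commutator computations then show that this system is defined over $k$ and is consistent.

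Analogues for difference equations appear in [BOS] and [O]. The proof in [O] also proceeds by a correction matrix and explicit consistency checks.

### 1.3 What is new

The contribution is the proof of Theorem 1 in Section 2, which relies on no cited result. It uses no categories, differential forms, curvature, correction terms or consistency checks. It allows any number of principal derivations and needs no commuting bases.

The induction along the flag is taken from [GO], but the inductive step is different. It uses two classical constructions, both recalled in full: the Atiyah algebra [A], and Bott's action of a subalgebra on the quotient by that subalgebra ([B]; see [Z, §3] for Lie algebroids).

Section 3 compares the proof with the earlier ones. Section 4 deduces the Galois-theoretic criterion [GO, Theorem 6.6], also without categories. Neither section is needed for Theorem 1.

## 2. Proof of Theorem 1

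We first transfer the hypothesis on $k$ to modules over $K$.

**Lemma 2.** *Let $D\subset D_k$ be a subalgebra such that $k$ is linearly $D$-closed, and let $M$ be a finite-dimensional $\widetilde D$-module over $K$. Then $M^\Delta$ is spanned over $k$ by $M^{\widetilde D}$.*

*Proof.* Put $V=M^\Delta$. Vectors of $V$ that are independent over $k$ are independent over $K$. Otherwise, take a shortest relation $v_1+\sum_{j>1}f_jv_j=0$ among them. Applying $\nabla_\delta$ for $\delta\in\Delta$ gives a shorter relation, so all $\delta(f_j)$ vanish and $f_j\in k$, a contradiction. Thus $\dim_kV<\infty$.

If $\xi$ lifts $\partial\in D$, then $\nabla_\xi$ preserves $V$, because $[\Delta,\xi]\subset\Delta$. Its restriction to $V$ depends only on $\partial$, because two lifts differ by an element of $\Delta$. By (2), these restrictions make $V$ a $D$-module over $k$. Hence $V$ is spanned by $V^D$. Finally, $V^D=M^{\widetilde D}$ because the lifts span $\widetilde D$. ∎

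The "only if" part of Theorem 1 follows by restriction. We prove the "if" part.

**Step 1. Module structures are subalgebras.** Let $T$ be the set of pairs $(\xi,P)$, where $\xi\in D_K$ and $P\colon N\to N$ is an additive map satisfying

$$P(fv)=\xi(f)v+fP(v)\qquad(f\in K,\ v\in N).$$

Define the $K$-linear structure and the bracket componentwise, and let $(\xi,P)$ act on $K$ through $\xi$. The projection $p\colon T\to D_K$ has kernel $\operatorname{End}_K(N)$, so $T$ is finite-dimensional. Since $[P,fP']=f[P,P']+\xi(f)P'$, identity (1) holds in $T$. Thus $(K,T)$ is a differential field.

By passing to the graph $\{(\xi,\nabla_\xi)\}$, a $\widetilde D$-module structure on $N$ is the same thing as a subalgebra of $T$ that $p$ maps bijectively onto $\widetilde D$. Let $H_0$ be the graph of the given structure over $\Delta=\widetilde D_0$.

**Step 2. The hypothesis.** Call $\partial\in D_k$ *good* if there is $b\in T$ such that

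$$p(b)\text{ lifts }\partial\qquad\text{and}\qquad[H_0,b]\subset H_0.\tag{3}$$

If $N$ is $\partial$-isomonodromic, then $\partial$ is good. Indeed, let $H\supset H_0$ be the graph of the extended structure, and take $b\in H$ above a lift of $\partial$. Then $[H_0,b]\subset H\cap p^{-1}(\Delta)=H_0$.

Since $H_0$ acts by zero on $k$, identity (1) shows that the good elements form a $k$-subspace. They include a basis, so every element of $D_k$ is good.

**Step 3. Adjoining an element of the normalizer.** We construct subalgebras $H_0\subset H_1\subset\dots\subset H_d$ of $T$ such that $p$ maps $H_i$ bijectively onto $\widetilde D_i$. Suppose that $H_i$ has been constructed and $i<d$. Put

$$M=p^{-1}(\widetilde D_{i+1})/H_i,\qquad\nabla_h\bar s=\overline{[h,s]}\quad(h\in H_i).$$

These operators are well defined because $H_i\subset p^{-1}(\widetilde D_{i+1})$ are subalgebras. They satisfy the Leibniz rule by (1) and respect brackets by the Jacobi identity. They depend $K$-linearly on $h$ because

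$$[fh,s]-f[h,s]=-s(f)\,h\in H_i.$$

So $M$ is a finite-dimensional module over $H_i\cong\widetilde D_i$.

The map $p$ induces a $K$-linear map $q$ from $M$ to the line $\widetilde D_{i+1}/\widetilde D_i$. Choose $\partial\in D_{i+1}\setminus D_i$, and choose $b$ as in (3). Then $\bar b\in M^\Delta$ and $q(\bar b)\ne0$. By Lemma 2, $\bar b$ is a linear combination of elements of $M^{\widetilde D_i}$, so one of them, say $\bar a$, has $q(\bar a)\neq0$. In other words,

$$[H_i,a]\subset H_i\qquad\text{and}\qquad p(a)\in\widetilde D_{i+1}\setminus\widetilde D_i.$$

By the first property, $H_{i+1}=H_i+Ka$ is a subalgebra. By the second, $p$ maps it bijectively onto $\widetilde D_{i+1}$. This completes the induction.

The subalgebra $H_d\supset H_0$ is the graph of a $D_K$-module structure on $N$ extending the given one. ∎

## 3. Comparison with the earlier proofs

In Step 3, the $D_i$-module $M^\Delta$ is an extension

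$$0\to\operatorname{End}_\Delta(N)\to M^\Delta\to D_{i+1}/D_i\to0.$$

Both proofs in [GO] work with the left-hand term. They fix a candidate for the next operator, form its curvature, prove that the curvature is a cocycle, and solve an inhomogeneous system to remove it.

We apply the hypothesis on $k$ directly to the middle term, whose module structure comes from the bracket. No cocycle has to be constructed or checked. Since we need only a subalgebra, the new operator also need not lie above a prescribed derivation or commute with the earlier operators. This is why non-commuting derivations require no extra work.

For a direct comparison, here is the argument in the special case treated by the explicit proof [GO, Theorem 6.4]. Let $\partial_0,\dots,\partial_d$ be commuting derivations of $K$. Suppose that $k=K^{\partial_0}$ is linearly closed with respect to $\partial_1,\dots,\partial_i$ for each $i<d$. Let $A,B_1,\dots,B_d\in\mathrm M_n(K)$ be such that each formal operator $\partial_j-B_j$ commutes with $L_0=\partial_0-A$. We want operators $L_j=\partial_j-A_j$ such that $L_0,\dots,L_d$ commute pairwise.

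> Given commuting $L_0,\dots,L_i$, let $W$ be the $k$-space of operators $c\,\partial_{i+1}-B$, with $c\in k$ and $B\in\mathrm M_n(K)$, that commute with $L_0$. The dimension argument in Lemma 2 gives $\dim_kW\le n^2+1$. The maps $[L_j,\cdot\,]$ for $1\le j\le i$ preserve $W$, commute with each other and satisfy the Leibniz rule. Hence $W$ is spanned by operators commuting with $L_0,\dots,L_i$. Since $\partial_{i+1}-B_{i+1}\in W$, one of these has $c\ne0$. The coefficient of $\partial_{i+1}$ in its commutator with $L_j$ is $\partial_j(c)$, which must therefore vanish. Dividing the operator by $c$ gives $L_{i+1}$.

## 4. The Galois-theoretic criterion

Keep the notation of Theorem 1. Fix a basis of $N$, so that $\delta\in\Delta$ acts on $N=K^n$ as $\delta-A_\delta$.

Let $U$ be a differential closure of $(k,D_k)$. Being differentially closed, it is linearly closed. Put $R=U\otimes_kK$ and $K_U=\operatorname{Frac}(R)$, where a lift of $\partial\in D_k$ acts on $U$ as $\partial$.

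Let $L$ be a parameterized Picard–Vessiot extension of $K_U$ for $N$. Thus $(L,L\otimes_KD_K)$ is a parameterized differential field over $(U,U\otimes_kD_k)$, and in particular $L^\Delta=U$. It is differentially generated over $K_U$ by the entries of a *fundamental matrix*, that is, a matrix $Y\in\mathrm{GL}_n(L)$ with $\delta(Y)=A_\delta Y$ for all $\delta\in\Delta$.

Let $G$ be the group of $D_K$-automorphisms of $L$ over $K_U$. For $g\in G$ we have $g(Y)=YC_g$ with $C_g\in\mathrm{GL}_n(U)$. Changing $Y$ amounts to conjugating this representation by an arbitrary element of $\mathrm{GL}_n(U)$. So $G$ is *conjugate to a constant subgroup* exactly when $Y$ can be chosen with $\partial(C_g)=0$ for all $g\in G$ and $\partial\in D_k$.

Besides this standard setup, we use the fixed-field statement of the Galois correspondence: $L^G=K_U$. See [CS, Theorem 3.5] and, for the present setting, [GGO, §8].

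**Corollary 3** ([GO, Theorem 6.6]). *Let $(k,D_k)$ be filtered-linearly closed. Then $N$ is isomonodromic if and only if $G$ is conjugate to a constant subgroup.*

The passage between $Y$ and $G$ below follows [CS, Proposition 3.9]. The use of a linear projection $U\to k$ follows [GO, Lemma 3.11].

*Proof.* Suppose that $N$ is isomonodromic, with $\xi\in D_K$ acting as $\xi-A_\xi$. Lemma 2, applied to the field $L$ over $U$ and the module $L\otimes_KN$, gives a fundamental matrix $Y$ with $\xi(Y)=A_\xi Y$ for all $\xi\in D_K$. Each $g(Y)$ satisfies the same equations, so $C_g=Y^{-1}g(Y)$ is constant.

Conversely, choose $Y$ with all $C_g$ constant. By Step 3, it suffices to show that every $\partial\in D_k$ is good. Let $\xi\in D_K$ lift $\partial$. The matrix $B=\xi(Y)Y^{-1}$ is fixed by $G$, so its entries lie in $K_U$. Conjugation by $Y$ sends the operators $\delta$ and $\xi$ to $\delta-A_\delta$ and $\xi-B$. Hence $[\delta-A_\delta,\xi-B]=[\delta,\xi]-A_{[\delta,\xi]}$, that is,

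$$\delta(B)-[A_\delta,B]=\xi(A_\delta)+A_{[\delta,\xi]}\qquad(\delta\in\Delta).\tag{4}$$

It remains to find a solution $B'\in\mathrm M_n(K)$ of (4), since $b=(\xi,\xi-B')$ then satisfies (3).

Let $E$ be the $K$-span of $1$ and the entries of $B$. It is $\Delta$-stable by (4). Therefore $I=\{r\in R:rE\subset R\}$ is a nonzero $\Delta$-stable ideal of $R$. Choose a nonzero $r=\sum_{j=1}^mu_j\otimes f_j\in I$ with $m$ minimal, scaled so that $f_1=1$. For $\delta\in\Delta$, the element $\delta(r)\in I$ has fewer terms and so vanishes. Thus $r\in L^\Delta=U$ is a unit of $R$, and $B\in\mathrm M_n(R)$.

Choose a $k$-linear map $\lambda\colon U\to k$ with $\lambda(1)=1$. The map $\lambda\otimes\mathrm{id}\colon R\to K$ is $K$-linear, fixes $K$ and commutes with $\Delta$. Applying it to the entries of $B$ gives the required $B'$. ∎
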